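\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the fully nonlinear Min-Oo theorem]
{A short proof of the Min-Oo conjecture for fully nonlinear conformally invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barbosa, Cavalcante and Espinar characterized the spherical caps of radius $r\le\pi/2$ among compact locally conformally flat manifolds whose Schouten tensor satisfies a fully nonlinear elliptic inequality, with no concavity assumption. We give a short proof of their theorem whose only analytic tools are classical facts about linear elliptic equations. Hyperbolic hypersurfaces are replaced by a comparison with one explicit family of quadratic polynomials.

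The earlier proof also depends on the Schoen--Yau theorem on the injectivity of the developing map. We prove the case that is needed by the maximum principle, in all dimensions $n\ge3$ at once and without the positive mass theorem.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Min-Oo \cite{O} predicted that the round hemisphere is the only compact Riemannian $n$-manifold with scalar curvature at least $n(n-1)$ whose boundary is a totally geodesic unit sphere. Brendle, Marques and Neves \cite{BMN} disproved it in every dimension $n\ge 3$. The prediction is nevertheless correct in conformal geometry, where the first result was the following.

\begin{theorem}[Hang--Wang \cite{HW}]\label{HW}
A metric $g$ on the closed hemisphere which is conformal to the round one, has $R_g\ge n(n-1)$, and makes the boundary isometric to $\s^{n-1}$, is isometric to the round metric.
\end{theorem}

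Spiegel removed the restriction on the topology and allowed smaller caps. Write $D(r)$ for a geodesic ball of radius $r$ in the unit sphere $\s^n$. Its boundary is a round sphere of radius $\sin r$ and has mean curvature $\cot r$.

\begin{theorem}[Spiegel \cite{SP}]\label{Sp}
Let $(M^n,g)$, $n\ge3$, be compact, connected and locally conformally flat, with $R_g\ge n(n-1)$. If, for some $r\in(0,\pi/2]$, the boundary is umbilic, is isometric to $\partial D(r)$ and has $H_g\ge\cot r$, then $M$ is isometric to $\overline{D(r)}$.
\end{theorem}

Barbosa, Cavalcante and Espinar \cite{BCE} replaced the scalar curvature by a general function of the eigenvalues $\lambda_g=(\lambda_1,\dots,\lambda_n)$ of the Schouten tensor
\[
{\rm Sch}_g=\frac1{n-2}\Big({\rm Ric}_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
Let $\Gamma\subset\R^n$ be an open convex symmetric cone and $f\in C^1(\Gamma)\cap C^0(\overline\Gamma)$. In their terminology, $(f,\Gamma)$ is an \emph{elliptic data} when
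\begin{enumerate}
\item $\{x: x_i>0\text{ for all }i\}\subset\Gamma\subset\{x: x_1+\dots+x_n>0\}$;
\item $f$ is symmetric, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$;
\item $\partial_if>0$ in $\Gamma$ for every $i$;
\item $f(\frac12,\dots,\frac12)=1$.
\end{enumerate}
A metric $g$ is a \emph{supersolution} to $(f,\Gamma)$ if $\lambda_g\in\Gamma$ and $f(\lambda_g)\ge1$ at every point. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{quote}
{\bf Theorem A} (\cite{BCE}){\bf .} {\it Let $(f,\Gamma)$ be an elliptic data and $0<r\le\pi/2$. Let $(M^n,g)$, $n\ge3$, be a compact connected locally conformally flat manifold with boundary, with $g$ a supersolution to $(f,\Gamma)$. If $\partial M$ is umbilic, is isometric to $\partial D(r)$ and has mean curvature $H_g\ge\cot r$, then $(M,g)$ is isometric to $\overline{D(r)}$.}
\end{quote}

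\begin{remark}\label{Rem}
As in \cite{BCE}, no hypothesis on $H_g$ is needed when $M$ is simply connected and $r=\pi/2$. We prove this as well, so Theorems \ref{HW} and \ref{Sp} are recovered by taking $f=\frac2n\sum\lambda_i$. The separate results of \cite{BCE} on surfaces and on hypersurfaces are not discussed here.
\end{remark}

The proof in \cite{BCE} has three layers. The first is the theorem of Schoen and Yau \cite{SY} on developing maps. The second is the resulting description of the universal cover of $M$ and of its limit set, due to Li and Nguyen \cite{LN} and to Spiegel \cite{SP}. The third represents the metric by a hypersurface in $\mathbb H^{n+1}$, following \cite{EGM}, shows that this hypersurface is properly embedded after a dilation of the metric, and moves a spherical cap until it touches the hypersurface.

We use none of these results. We write $g=v^{-2}|dx|^2$, compare $v$ with the polynomials $\frac12(t+|x|^2/t)$, and decrease $t$. This is the motion of caps in \cite{BCE} read in a Euclidean chart, where no embeddedness question arises and the extra boundary components are excluded by one inequality. To obtain the chart we attach a ball to $M$ and apply the following theorem, which we prove in full.

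\begin{quote}
{\bf Theorem B.} {\it Let $(N^n,h)$, $n\ge3$, be a closed connected locally conformally flat manifold with $R_h>0$, and let $Y$ be its universal cover, with the lifted metric. Then every developing map $\Phi:Y\to\R^n\cup\{\infty\}$ is injective. If $\Phi$ takes the value $\infty$ and $\Phi^*|dx|^2=F^{4/(n-2)}h$, then $F$ tends to zero at infinity in $Y$.}
\end{quote}

The statement goes back to Schoen and Yau \cite{SY}. So does the strategy of showing, with the Bochner formula, that a quotient $\phi$ of two Green functions is constant. Their integral estimates give Theorem B for $n\ge4$, and for $n=3$ they appeal to a positive mass theorem; see \cite[Appendix]{CH} and \cite{AA}, and \cite{CL,LUY} for general complete manifolds. Our contribution is a pointwise bound for $F|\nabla\phi|^{(n-2)/(n-1)}$, which holds exactly when $n\ge3$ and lets the maximum principle replace both the integral estimates and the positive mass theorem. We have not found this argument in the literature. The exponent is the one of Stein and Weiss \cite{SW}. Related elementary proofs of the positivity of the mass, for spin manifolds and in even dimensions, are in \cite{AH} and \cite{Ja}.

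Our normalization of the boundary follows \cite{HW,SP}. The attached ball is a variant of the doubling in \cite{LN,SP} and of Spiegel's filling of holes by caps. The linearization in the Appendix is a standard device for these equations (cf.\ \cite{LL}).

\section{Preliminaries}

Throughout, $n\ge3$, and $\Rh^n=\R^n\cup\{\infty\}$ is the conformal sphere. Mean curvature is the average of the principal curvatures for the inward normal, so a Euclidean ball of radius $\rho$ has $H=1/\rho$. The metric $h$ in Theorem B is smooth. The metric $g$ in Theorem A need only be $C^2$ in conformal charts, up to the boundary.

\subsection{Conformal changes and the model metrics}

For $g=v^{-2}|dx|^2$ on a Euclidean domain, $\lambda_g$ consists of the eigenvalues of
\begin{equation}\label{Schouten}
A[v]=v\,\nabla^2v-\tfrac12|\nabla v|^2I .
\end{equation}
If $H_0$ and $\nu$ are the Euclidean mean curvature and inward unit normal of the boundary, then
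\begin{equation}\label{Mean}
H_g=vH_0+\partial_\nu v .
\end{equation}
Our models are the functions
\[
v_t(x)=\frac12\Big(t+\frac{|x|^2}{t}\Big),\qquad t>0 .
\]
They satisfy $A[v_t]=\frac12I$ and $v_t\ge\max\{t/2,|x|\}$. Each $v_t^{-2}|dx|^2$ is the unit round metric in a stereographic chart. Given $r\in(0,\pi/2]$, we put
\[
B=\{|x|\le\sin r\},\qquad t_0=1+\cos r\ge 1.
\]
Since $\sin r/t_0=\tan(r/2)$, the ball $(B,v_{t_0}^{-2}|dx|^2)$ is isometric to $\overline{D(r)}$. On $\partial B$ we have $v_{t_0}=1$, and $v_t>1$ for $t>t_0$.

For a metric $h$ on a compact manifold $\Omega$, possibly with boundary, let
\begin{gather*}
L_h=-\Delta_h+\tfrac{n-2}{4(n-1)}R_h,\\
E_h(\psi;\Omega)=\int_\Omega\Big(|d\psi|_h^2+\tfrac{n-2}{4(n-1)}R_h\psi^2\Big)+\tfrac{n-2}2\int_{\partial\Omega}H_h\psi^2 .
\end{gather*}
For $\hat h=u^{4/(n-2)}h$ we have the usual transformation laws (see \cite{Es}), the first of which is local:
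\begin{equation}\label{Cov}
L_h(u\psi)=u^{\frac{n+2}{n-2}}L_{\hat h}\psi,\qquad E_h(u\psi;\Omega)=E_{\hat h}(\psi;\Omega).
\end{equation}

\subsection{The developing map}

By Liouville's theorem, a conformal map from a connected open subset of $\Rh^n$ to $\Rh^n$ is the restriction of a M\"obius transformation. Hence a simply connected locally conformally flat manifold has a conformal immersion into $\Rh^n$, called a \emph{developing map} \cite{Ku}.

Let $(N,h)$ and $Y$ be as in Theorem B, and write $L=L_h$ on $Y$. The zeroth order coefficient of $L$ is positive, so the maximum principle applies to it. We need the following uniform version.

\begin{lemma}\label{Contract}
There are $\delta>0$ and $\theta\in(0,1)$ with the following property. Let $w\ge0$ be continuous on a closed ball $\overline{B_\delta(y)}\subset Y$, and smooth with $Lw\le0$ at the interior points where $w>0$. Then $w(y)\le\theta\max w$.
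\end{lemma}

\begin{proof}
Take $\delta$ smaller than the injectivity radius of $N$, and let $b=1+\epsilon\,d(y,\cdot)^2$. Since $N$ is compact and $R_h>0$, there is $\epsilon>0$, independent of $y$, such that $Lb>0$ on $B_\delta(y)$. Suppose that $m=\max(w/b)$ is positive. If it were attained at an interior point, $w-mb$ would have a zero maximum there, giving $L(w-mb)\ge0$, whereas $Lw-mLb<0$. So it is attained on the boundary, and $w(y)\le m\le(1+\epsilon\delta^2)^{-1}\max w$.
\end{proof}

\begin{lemma}[Stein--Weiss \cite{SW}]\label{Kato}
Let $\alpha=\frac{n-2}{n-1}$. If $\phi$ is harmonic on an open subset of $\R^n$, then $\Delta|\nabla\phi|^\alpha\ge0$ wherever $\nabla\phi\ne0$.
\end{lemma}

\begin{proof}
Put $q=|\nabla\phi|$. Each eigenvalue $\mu$ of the trace-free matrix $\nabla^2\phi$ satisfies $\mu^2\le\frac{n-1}n|\nabla^2\phi|^2$. Therefore $q\Delta q+|\nabla q|^2=|\nabla^2\phi|^2\ge\frac n{n-1}|\nabla q|^2$, and so $\Delta q^\alpha=\alpha q^{\alpha-2}\big(q\Delta q-\frac1{n-1}|\nabla q|^2\big)\ge0$.
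\end{proof}

\begin{proof}[Proof of Theorem B]
If $Y$ is compact, $\Phi$ is a covering of the sphere and hence a diffeomorphism. Assume that $Y$ is noncompact, and fix $p\in Y$. Composing with a M\"obius transformation, we may assume that $p$ belongs to the closed discrete set $P=\Phi^{-1}(\infty)$. We must show that $P=\{p\}$ and that $F$ tends to zero at infinity.

By \eqref{Cov}, $LF=0$ on $Y\setminus P$. Near a point of $P$, in the chart $z=\Phi/|\Phi|^2$, the function $F$ is $|z|^{2-n}$ times a smooth positive function. Thus $F\to+\infty$ at every point of $P$, and near $p$ we have $LF=c\,\delta_p$ with $c>0$.

Choose a small closed ball $U$ around $p$ with $U\cap P=\{p\}$, and an exhaustion of $Y$ by smooth bounded domains $Y_k\supset U$. Let $G_k$ be the Green function with $LG_k=c\,\delta_p$ in $Y_k$ and $G_k=0$ on $\partial Y_k$. Then $F-G_k$ is a smooth solution across $p$, so the maximum principle gives
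\[
0<G_k\le G_{k+1}\le F\ \text{ in }Y_k,\qquad G_k\le\max_{\partial U}F\ \text{ in }Y_k\setminus U .
\]
By Harnack's theorem, $G=\lim G_k$ is a positive solution of $LG=0$ on $Y\setminus\{p\}$. It is bounded outside $U$, and $G\le F$. By \eqref{Cov}, the quotient
\[
\phi=G/F\in(0,1]
\]
is harmonic on $Y\setminus P$ for the flat metric $\Phi^*|dx|^2$. We write $|\nabla\phi|$ for the length of its gradient in that metric.

\begin{quote}
{\bf Claim.} {\it $F|\nabla\phi|^\alpha$ is bounded on $Y\setminus(K\cup P)$ for some compact set $K$.}
\end{quote}

\noindent\emph{Proof of the Claim.} Below, $C$ denotes constants independent of the point $y\in Y$. Translating, dilating and lifting finitely many charts of $N$, we obtain for each $y$ a conformal chart $z:V\to\{|z|<2\}$ with
\[
z(y)=0,\qquad \operatorname{diam}V\le C,\qquad |dz|^2=\omega^{4/(n-2)}h,\qquad C^{-1}\le\omega\le C .
\]
For $y$ outside a compact set $K$, the set $V$ misses $U$. Take such a $y\notin P$. Then $u=G/\omega$ is a positive harmonic function of $z$, and $u\le C$.

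In this chart $\Phi$ is a M\"obius transformation. Hence $\Phi^*|dx|^2=\sigma^{-4}|dz|^2$, where $\sigma$ is either a constant $a>0$ or $a|z-z_0|$ with $z_0\neq0$. It follows that $F=\omega\sigma^{2-n}$, $\phi=u\sigma^{n-2}$ and $|\nabla\phi|=\sigma^2|\nabla_z\phi|$. Because $(n-1)\alpha=n-2$, the powers of $\sigma$ cancel:
\begin{equation}\label{Key}
F|\nabla\phi|^\alpha=\omega\,\big|\sigma\nabla_zu+(n-2)u\nabla_z\sigma\big|^\alpha .
\end{equation}
For both forms of $\sigma$,
\[
S:=\max_{|z|\le1}\sigma=\sigma(0)+|\nabla_z\sigma(0)| .
\]
Apply $u\sigma^{n-2}\le1$ at a point where this maximum is attained. By Harnack's inequality, $u(0)S^{n-2}\le C$. Also $|\nabla_zu(0)|\le n\,u(0)$, since $u$ is positive and harmonic. So at $z=0$, using $n\ge3$,
\[
\big|\sigma\nabla_zu+(n-2)u\nabla_z\sigma\big|\le n\,u(0)S\le n\,u(0)\big(1+S^{n-2}\big)\le C .
\]
Together with \eqref{Key}, this proves the Claim.

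\medskip
Now fix $\eta>0$ and set
\[
w=F\cdot\max\{|\nabla\phi|^\alpha-\eta,\,0\}.
\]
Near a point of $P$, the function $\phi$ is a bounded harmonic function of $x=\Phi$ outside a large ball, so $|\nabla\phi|\to0$ there. Thus $w$ vanishes near $P$ and extends continuously to $Y$. By the Claim it is bounded. Where $w>0$, Lemma \ref{Kato} and \eqref{Cov} give $Lw\le0$. Lemma \ref{Contract} now yields $\sup w\le\theta\sup w$, that is, $w=0$.

As $\eta$ is arbitrary, $\phi$ is a positive constant on the connected set $Y\setminus P$. Hence $F=G/\phi$ is bounded outside $U$, which forces $P=\{p\}$. Finally, the upper limit $\ell$ of $F$ at infinity is finite, and Lemma \ref{Contract} applied to $F$ gives $\ell\le\theta\ell$. So $\ell=0$.
\end{proof}

\section{The case of a domain in the ball}

We next treat conformal metrics on a ball with holes. The only tool is the comparison principle, Lemma \ref{Comp} in the Appendix. The ball $B$ and the number $t_0$ are those of Section 2.1.

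\begin{theorem}\label{Ball}
Let $X\subset B$ be a connected $n$-dimensional submanifold with boundary. Assume that $\partial X$ consists of $\partial B$ and of a family, possibly empty or infinite, of spheres $\partial B_i$, where each $B_i$ is a closed ball in the interior of $B$ whose interior misses $X$. Let $g=v^{-2}|dx|^2$, $0<v\in C^2(X)$, be a supersolution to $(f,\Gamma)$ such that
\begin{itemize}
\item[(a)] $v=1$ on $\partial B$ and $H_g\ge\cot r$ on $\partial X$;
\item[(b)] the set $\{v\ge1/2\}$ is compact.
\end{itemize}
Then $X=B$ and $v=v_{t_0}$.
\end{theorem}

\begin{proof}
By (b), $v$ is bounded, so $v\le v_t$ for large $t$. Let $t$ be the least number in $[t_0,\infty)$ for which $v\le v_t$ on $X$. There is a \emph{contact point}, at which $v=v_t$. Indeed, if $t=t_0$, every point of $\partial B$ is one. If $t>t_0$ and there were none, then (b) and the bound $v_s\ge1/2$ for $s\ge t_0$ would allow us to decrease $t$.

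No contact point $x$ lies on a sphere $\partial B_i$. Such a sphere has radius $\rho<1$ and $H_0=-1/\rho$, and at $x$ we would have $\partial_\nu v\le\partial_\nu v_t\le|x|/t\le v_t$. By \eqref{Mean} this gives
\[
H_g\le v_t\,(1-1/\rho)<0,
\]
contrary to (a).

Suppose that $v\not\equiv v_t$. By Lemma \ref{Comp} the contact point is not interior, so it lies on $\partial B$, and therefore $t=t_0$. The same lemma gives $\partial_\nu v<\partial_\nu v_{t_0}$ there. By \eqref{Mean}, $H_g$ is then smaller than the mean curvature $\cot r$ of the model, again contrary to (a).

Hence $v\equiv v_t$, and $t=t_0$ because $v=1$ on $\partial B$. Every point is now a contact point, so $\partial X=\partial B$. Also $v\ge1/2$, so $X$ is compact by (b). Thus $X\setminus\partial B$ is open and closed in the interior of $B$, and $X=B$.
\end{proof}

For the hemisphere without holes, the condition on the mean curvature is unnecessary. This is used only for Remark \ref{Rem}.

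\begin{theorem}\label{Hemi}
Let $B$ be the closed unit ball and let $v^{-2}|dx|^2$, $0<v\in C^2(B)$, be a supersolution to $(f,\Gamma)$ with $v=1$ on $\partial B$. Then $v=v_1$.
\end{theorem}

\begin{proof}
The set $T=\{t>0:v\le v_t\}$ is closed in $(0,\infty)$. It contains all large $t$ and no small $t$, since $v_t(0)=t/2$. Assuming $v\not\equiv v_1$, we reach a contradiction by showing that $T$ is open.

If $t\in T$ and $t\ne1$, then $v_t>1=v$ on $\partial B$. By Lemma \ref{Comp}, $v<v_t$ on $B$, so $t$ is interior to $T$. If $1\in T$, that lemma gives $v_1-v\ge c(1-|x|^2)$ for some $c>0$. Since
\[
v_t-v_1=\frac{(t-1)^2}{2t}+\frac{t-1}{2t}\,(1-|x|^2),
\]
every $t$ close to $1$ belongs to $T$.
\end{proof}

\section{Proof of Theorem A}

We first close up $M$, and then develop the resulting manifold into the sphere.

\subsection{Attaching a ball}

A collar of $\partial M\cong\s^{n-1}$ is simply connected, so it has a developing map $\iota$. Umbilicity is conformally invariant, so $\iota$ maps $\partial M$ into a round sphere. It does so as a covering, hence as a diffeomorphism. After shrinking the collar and composing with a M\"obius transformation, we may assume that $\iota$ embeds the collar onto a neighborhood of $\partial B$ in $B$.

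By hypothesis there is an isometry $j:\partial B\to\partial M$, where $\partial B$ has its Euclidean metric. Then $\iota\circ j$ is a conformal diffeomorphism of a round sphere of dimension at least two, so it extends to a M\"obius transformation preserving $B$. Composing $\iota$ with the inverse of this transformation, we may assume that
\begin{equation}\label{Iso}
\iota:(\partial M,g)\to(\partial B,|dx|^2)\quad\text{is an isometry.}
\end{equation}

Use $\iota$ to glue the round ball $\mathcal C=\{|x|\ge\sin r\}\cup\{\infty\}$ to $M$. The result is a closed manifold $N=M\cup\mathcal C$ with a flat conformal structure. One of its charts identifies the union $\mathcal C'$ of $\mathcal C$ and the collar with a neighborhood of $\mathcal C$ in $\Rh^n$, which we may take to be an open round ball.

Let $h$ be a smooth metric in the conformal class of $N$, and let $\psi>0$ be a first eigenfunction of $L_h$. The two boundary terms along $\partial M$ cancel, so
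\[
E_h(\psi;N)=E_h(\psi;M)+E_h(\psi;\mathcal C).
\]
On $M$, the metric $h$ is conformal to $g$, which has $H_g\ge0$ and $R_g=2(n-1)\sum\lambda_i>0$. On $\mathcal C$ it is conformal to the metric of a round hemisphere. By \eqref{Cov}, both terms on the right are positive. So the first eigenvalue is positive, and after replacing $h$ by $\psi^{4/(n-2)}h$ we have $R_h>0$.

\subsection{Reduction to a domain in the ball}

Let $\pi:Y\to N$ be the universal covering. By Theorem B we may identify $Y$ with a domain in $\Rh^n$. Each lift $\mathcal C'\to Y$ is conformal, hence the restriction of a M\"obius transformation, and we normalize the developing map so that one lift is the identity. In particular $\infty\in Y$. The other lifts of $\mathcal C$ are round balls disjoint from $\mathcal C$, that is, closed Euclidean balls $B_i$ in the interior of $B$.

Let $X\subset B$ be the component of $\pi^{-1}(M)$ containing $\partial B$. It is closed in $Y$, it covers $M$, and its boundary consists of $\partial B$ and some of the spheres $\partial B_i$. Write $\pi^*g=v^{-2}|dx|^2$ on $X$. This metric is a supersolution, and it satisfies condition (a) of Theorem \ref{Ball} by \eqref{Iso} and the hypothesis on $H_g$. Since $g$ and $h$ are uniformly comparable on $M$, we have $v\le CF^{2/(n-2)}$, with $F$ as in Theorem B. So the closed set $\{v\ge1/2\}$ lies in a compact subset of $Y$, which is condition (b).

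Theorem \ref{Ball} shows that $X=B$ and that $(X,\pi^*g)$ is isometric to $\overline{D(r)}$. The covering $\pi:X\to M$ maps $\partial X=\partial B$ bijectively onto $\partial M$, so it has one sheet and is an isometry. This proves Theorem A. \qed

\begin{proof}[Proof of Remark \ref{Rem}]
The construction of $N$ does not use the hypothesis on $H_g$. If $M$ is simply connected, then so is $N$, and its developing map is a covering of $\Rh^n$, hence a diffeomorphism. Normalized to be the identity on $\mathcal C'$, it identifies $M$ with $B$, and $v=1$ on $\partial B$ by \eqref{Iso}. For $r=\pi/2$, Theorem \ref{Hemi} applies.
\end{proof}

\section{Appendix: comparison with a round metric}

We recall Hopf's strong maximum principle and boundary point lemma \cite[Lemma 3.4 and Theorem 3.5]{GT}. Let $X\subset\R^n$ be a connected $n$-dimensional submanifold with smooth boundary. Let $0\le w\in C^2(X)$ satisfy $a^{ij}w_{ij}+b^iw_i\le0$, where the coefficients are bounded and uniformly elliptic on compact subsets of $X$; they need not be continuous. Then either $w\equiv0$, or $w>0$ in the interior and $\partial_\nu w>0$ at each boundary zero of $w$.

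\begin{lemma}\label{Comp}
Let $v^{-2}|dx|^2$, $0<v\in C^2(X)$, be a supersolution to $(f,\Gamma)$ on such an $X$, and suppose that $v\le v_t$ for some $t>0$. Then either $v\equiv v_t$, or $v<v_t$ in the interior and $\partial_\nu v<\partial_\nu v_t$ at each boundary point where $v=v_t$.
\end{lemma}

\begin{proof}
Let $\lambda=(\lambda_1\le\dots\le\lambda_n)$ be the eigenvalues of $A[v]$, and let $\lambda^0=(\frac12,\dots,\frac12)$. Since $\Gamma$ is convex, the functions
\[
a_i=\int_0^1\partial_if\big(\lambda^0+\tau(\lambda-\lambda^0)\big)\,d\tau
\]
are defined, continuous and positive on $X$. At each point choose an orthonormal eigenbasis $\xi_1,\dots,\xi_n$ of $A[v]$ corresponding to $\lambda$, and put $a=\sum a_i\,\xi_i\otimes\xi_i$. As $A[v_t]=\frac12I$,
\[
0\le f(\lambda)-f(\lambda^0)=\sum a_i\big(\lambda_i-\tfrac12\big)=\tr\big(a\,(A[v]-A[v_t])\big).
\]
For $w=v_t-v\ge0$, formula \eqref{Schouten} and $\nabla^2v_t=I/t$ give
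\[
A[v]-A[v_t]=-v\,\nabla^2w+\Big(\tfrac12\langle\nabla(v+v_t),\nabla w\rangle-\frac wt\Big)I .
\]
Therefore
\[
v\tr(a\,\nabla^2w)-\tfrac12(\tr a)\,\langle\nabla(v+v_t),\nabla w\rangle\le-(\tr a)\,\frac wt\le0,
\]
and Hopf's results apply to $w$.
\end{proof}

\end{document}
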